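\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,bm,booktabs,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bk}{{\bm{k}}}
\newcommand{\bl}{{\bm{l}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\bz}{{\bm{z}}}
\newcommand{\one}{{\bm{1}}}
\newcommand{\ve}{\varepsilon}

\title{A Short Proof of the Limit Laws for Random Representations of $\mathfrak{sl}_{r+1}(\IC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

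\begin{document}

\begin{abstract}
Bridges, Bringmann, and Nazaroglu found the limit laws of the small multiplicities, the largest constituent, the height, the shape, and the number of constituents of a uniformly random $n$-dimensional representation of $\mathfrak{sl}_{r+1}(\IC)$, $r\ge2$. We give a short, self-contained proof of all of these laws. It compares the uniform and Boltzmann measures only on the events that a given representation occurs as a summand. This makes Weyl differencing, conditional local limit theorems, and large deviation bounds unnecessary. The proof also shows that the joint distribution functions of all the multiplicities under the two measures are uniformly close, and it extends the range of the joint law of the small multiplicities.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix $r\geq 2$, and let $P_n$ be the uniform measure on the $p_r(n)$ isomorphism classes of $n$-dimensional representations of $\mathfrak{sl}_{r+1}(\IC)$. In this paper we give a short proof of the limit laws for $P_n$ that were obtained by Bridges, Bringmann, and Nazaroglu \cite{BBN}. We keep their notation. For $\bk\in\N^r$, let $\rho_\bk$ be the irreducible representation whose highest weight has coordinates $k_j-1$ in the basis of fundamental weights. Weyl's dimension formula (see \cite{FH}) reads
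\begin{equation}\label{E:a}
\dim(\rho_\bk)=a(\bk)=a_r(\bk):=\frac1{c_r}\prod_{1\le i\le j\le r}(k_i+\dots+k_j),\qquad c_r:=1!\,2!\cdots r!.
\end{equation}
Thus $a$ is homogeneous of degree $\nu:=\frac{r(r+1)}2$, and the vector $\one:=(1,\dots,1)$ gives the trivial representation. A finite-dimensional representation $\rho$ is determined by the multiplicities $X_\bk=X_\bk(\rho)$ with which the $\rho_\bk$ occur in it, and $\dim(\rho)=\sum_\bk a(\bk)X_\bk$.

The corresponding problem for $r=1$ concerns integer partitions. Erd\H{o}s and Lehner \cite{EL} found the law of the largest part by combining inclusion--exclusion with the Hardy--Ramanujan formula. Fristedt \cite{Fristedt} later treated many statistics at once, by realizing the multiplicities as independent geometric variables conditioned on their weighted sum. For $r=2$, Romik \cite{Romik} determined the asymptotics of $p_r(n)$.

The paper \cite{BBN} carries Fristedt's method over to all $r$. It uses the \emph{Boltzmann measure}
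\begin{equation}\label{E:Q}
Q(\rho):=q^{\dim(\rho)}\prod_{\bk\in\N^r}\left(1-q^{a(\bk)}\right),
\end{equation}
where $q=q_n\in(0,1)$ is chosen so that the expected dimension is $n$. We write
\[
q=e^{-t},\qquad t=t_n=s_n^{\nu},\qquad \beta:=\frac{2}{r+1},\qquad\text{so that}\qquad ta(\bk)=a(s_n\bk),\qquad t^{\beta}=s_n^{r}.
\]
The main results of \cite{BBN} are listed in Table \ref{Table:main}, together with the theorems below that state them in full. In the table, $\bk\ge\by$ is meant coordinatewise, and
\[
L(\bk):=\frac12\sum_{j=1}^r j(r+1-j)k_j,\qquad f_r(\by):=\int_{\bz\ge\by}\frac{d\bz}{e^{a(\bz)}-1}.
\]

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|c|c}
statistic & definition & limit after scaling & here & in \cite{BBN}\\
\midrule
one small multiplicity & $X_{\bk_n}$ & exponential & \ref{T:Mult} & 5.1 (1)\\
joint small multiplicities & $(X_\bk)_{\bk\in I_n}$ & independent exponentials & \ref{T:Mult} & 5.1 (2)\\
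maximum dimension & $D:=\max_{X_\bk>0}a(\bk)$ & Gumbel & \ref{T:D} & 6.1\\
height & $H:=\max_{X_\bk>0}L(\bk-\one)$ & Gumbel & \ref{T:H} & 6.5\\
shape & $\varphi(\by):=\sum_{\bk\ge\by}X_\bk$ & the function $f_r$ & \ref{T:Shape} & 7.2\\
number of constituents & $N:=\sum_\bk X_\bk$ & a series of exponentials & \ref{T:N} & 7.4\\
\bottomrule
\end{tabular}
\medskip
\caption{The limit laws and their theorem numbers}
\label{Table:main}
\end{table}

The proof in \cite{BBN}, the only earlier one that we know, compares $P_n$ and $Q$ in total variation on families of very small or very large constituents. This calls for a local limit theorem that remains true when those constituents are removed, and hence for information on the numbers $\theta a(\bk)$ modulo one. That information comes from Weyl differencing and an induction on $r$, with a separate treatment of $r=2$. The statistics $\varphi$ and $N$ are not covered by the comparison, and each needs a large deviation estimate as well.

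Our proof starts instead from the identity behind the sieve of Erd\H{o}s and Lehner. If $\tau\subset\rho$ denotes the event that a given representation $\tau$ is a summand of the random representation $\rho$, then
\begin{equation}\label{E:summand}
P_n(\tau\subset\rho)=\frac{p_r(n-\dim(\tau))}{p_r(n)}.
\end{equation}
To estimate this ratio we need a local limit theorem only for the full dimension, with nothing removed. The smallest irreducible representations, above all the trivial one, are then available to bound the characteristic function, and nothing about $\theta a(\bk)$ modulo one is required. From \eqref{E:summand}, a first moment bound controls the large constituents in $N$, a second moment gives the shape, and inclusion--exclusion gives the following form of the equivalence of ensembles. It places no restriction on the constituents involved.

\begin{thm}\label{T:Equiv}
As $n\to\infty$, uniformly in $I\subset\N^r$ and in the positive integers $(m_\bk)_{\bk\in I}$,
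\[
P_n\left(X_\bk<m_\bk\text{ for all }\bk\in I\right)=\prod_{\bk\in I}\left(1-q^{m_\bk a(\bk)}\right)+o(1).
\]
\end{thm}

The first four rows of Table \ref{Table:main} then amount to evaluating this product. For the height there is a further saving. Apart from the symmetric powers of the standard representation and their duals, a constituent of the relevant height would have dimension well above the typical value of $D$. The estimate already made for $D$ therefore disposes of it, and the case analysis of \cite[Lemmas 6.3 and 6.4]{BBN} reduces to a few lines.

\begin{rem}
Several ingredients are classical. For the use of local limit theorems in counting partitions see \cite{BD,Fristedt,GSE}. Bounding the generating function one factor at a time is standard, and is usually combined with an arithmetic hypothesis on the parts \cite{DT,RS}. The role of the trivial representation here is comparable to that of monotonicity in Ingham's Tauberian theorem \cite{Ingham}.
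\end{rem}

Section \ref{S:Count} counts irreducible representations. Section \ref{S:Boltzmann} contains the local limit theorem and the proof of Theorem \ref{T:Equiv}. The limit laws are derived in Sections \ref{S:Mult}--\ref{S:Shape}, and Section \ref{S:Conclusion} comments on the scope of the method. Appendix \ref{A:TV}, which is not used elsewhere, gives a short proof of the total variation statement of \cite{BBN}. No result of \cite{BBN} is assumed. Throughout, implied constants may depend on $r$, and limits are taken as $n\to\infty$.

\section{Counting irreducible representations}\label{S:Count}

Let $\by_{\widehat{j}}$ denote the vector $\by$ with its $j$-th coordinate deleted. The following inequality is implicit in the first step of the proof of \cite[Lemma 2.1]{BBN}. It turns out to suffice both for counting and for the height.

\begin{lem}\label{L:delete}
For $\by\in\R_{>0}^r$ and $1\le j\le r$ we have $r!\,a_r(\by)\ge y_j^r\,a_{r-1}(\by_{\widehat{j}})$.
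\end{lem}
\begin{proof}
The factors in \eqref{E:a} are indexed by the intervals of $\{1,\dots,r\}$. Exactly $r$ intervals have $j$ as an endpoint, and their factors are at least $y_j$. Deleting $j$ maps the other intervals bijectively to the intervals of the ordered set $\{1,\dots,r\}\setminus\{j\}$, and it does not increase their factors. Finally, $c_r=r!\,c_{r-1}$.
\end{proof}

Put $R(x):=\#\{\bk\in\N^r:a(\bk)\le x\}$ and $C_r:=\vol(\Omega)$, where $\Omega:=\{\by\in\R^r_{>0}:a(\by)\le1\}$. We recover \cite[Proposition 1.1]{BBN}, using the same comparison of lattice points with volumes.

\begin{prop}\label{P:count}
We have $0<C_r<\infty$ and, with $\gamma:=\beta(1-r^{-2})$,
\[
0\le C_rx^\beta-R(x)\ll x^{\gamma}\qquad(x>0).
\]
In particular, $R(x)\asymp x^\beta$ for $x\ge1$.
\end{prop}
\begin{proof}
Clearly $C_r>0$, and homogeneity gives $\vol\{a_r\le x\}=C_rx^{2/(r+1)}$. As $C_1=1$, we may assume that $C_{r-1}<\infty$. By Lemma \ref{L:delete}, the slice $y_j=u$ of $\Omega$ has volume at most $C_{r-1}(r!\,u^{-r})^{2/r}\ll u^{-2}$. Hence the part of $\Omega$ outside the cube $(0,U]^r$ has volume $O(U^{-1})$, and so $C_r<\infty$. Taking $U=\ve^{-1/r}$, we also see that the part of $\Omega$ where some coordinate is at most $\ve$ has volume
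\[
\ll \ve U^{r-1}+U^{-1}\ll\ve^{1/r}.
\]
Since $a$ increases in each variable,
\[
\vol\{\by\ge\one:a(\by)\le x\}\le R(x)\le\vol\{\by\in\R_{>0}^r:a(\by)\le x\}=C_rx^\beta.
\]
Rescaling by $\ve=x^{-1/\nu}$ shows that these two volumes differ by $O(x^\beta\ve^{1/r})=O(x^\gamma)$. The last claim follows because $R(1)\ge1$.
\end{proof}

\section{The Boltzmann model}\label{S:Boltzmann}

\subsection{Basic properties}
We write $\E_Q$ and $\E_n$ for expectation under $Q$ and $P_n$. By \eqref{E:Q}, the $X_\bk$ are independent under $Q$, with $Q(X_\bk\ge m)=q^{ma(\bk)}$. The expected dimension $\sum_\bk a(\bk)/(e^{ta(\bk)}-1)$ decreases continuously from $\infty$ to $0$ as $t$ runs through $(0,\infty)$. So $t=t_n$ is well defined and tends to $0$. The characteristic function of the dimension under $Q$ is $\psi=\prod_\bk\psi_\bk$, where
\begin{equation}\label{E:psi}
\psi_\bk(\theta):=\frac{1-q^{a(\bk)}}{1-q^{a(\bk)}e^{ia(\bk)\theta}}=\exp\Bigg(\sum_{m\ge1}\frac{q^{ma(\bk)}}m\left(e^{ima(\bk)\theta}-1\right)\Bigg).
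\end{equation}
Its cumulants are therefore
\[
\kappa_j=t^{-j}\sum_\bk g_j(ta(\bk)),\qquad\text{where}\quad g_j(u):=u^j\sum_{m\ge1}m^{j-1}e^{-mu}.
\]
Here $\kappa_1=n$, and we write $\sigma^2:=\kappa_2$ for the variance.

\begin{lem}\label{L:cumulants}
We have $\sum_\bk q^{a(\bk)/2}\ll t^{-\beta}$, and $\kappa_j\asymp t^{-j-\beta}$ for $j\in\{1,2,3\}$. In particular, $\sigma\asymp t^{-1-\beta/2}$ and $s_n\asymp n^{-\frac{2}{r(r+3)}}$.
\end{lem}
\begin{proof}
The first sum equals $\int_0^\infty R(2u/t)e^{-u}\,du$, which is $O(t^{-\beta})$ by Proposition \ref{P:count}. Since $g_j(u)\ll e^{-u/2}$ for $u>0$, this gives the upper bound for $\kappa_j$. The lower bound holds because $g_j\gg1$ on $(0,1]$ and $R(1/t)\gg t^{-\beta}$.
\end{proof}

\subsection{A local limit theorem}

\begin{prop}\label{P:LLT}
Uniformly in $m\in\Z$, we have
\[
\sqrt{2\pi}\,\sigma\,Q(\dim=n-m)=e^{-\frac{m^2}{2\sigma^2}}+o(1).
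\]
\end{prop}
\begin{proof}
Let $\Psi_n(u):=e^{-inu/\sigma}\psi(u/\sigma)$ for $|u|\le\pi\sigma$, and $\Psi_n(u):=0$ otherwise. Fourier inversion gives
\[
\sigma\,Q(\dim=n-m)=\frac1{2\pi}\int_\R\Psi_n(u)e^{imu/\sigma}\,du,
\]
so it suffices to show that $\Psi_n(u)\to e^{-u^2/2}$ in $L^1(\R)$. The convergence holds pointwise. Indeed, Taylor's formula in \eqref{E:psi} gives $\psi(\theta)=\exp(in\theta-\frac12\sigma^2\theta^2+O(\kappa_3|\theta|^3))$, and $\kappa_3\sigma^{-3}\asymp t^{\beta/2}\to0$.

Next, we have the identity
\begin{equation}\label{E:modulus}
|\psi_\bk(\theta)|^{-2}=1+\frac{\sin^2(a(\bk)\theta/2)}{\sinh^2(a(\bk)t/2)}.
\end{equation}
Since $\sin x\asymp x\asymp\sinh x$ on $[0,\frac\pi2]$, there is an absolute constant $c>0$ such that
\begin{equation}\label{E:factor}
|\psi_\bk(\theta)|\le\left(1+c\,\theta^2t^{-2}\right)^{-1/2}\qquad\text{whenever}\quad a(\bk)\max(t,|\theta|)\le\pi.
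\end{equation}

Suppose first that $|\theta|\le t$. Then \eqref{E:factor} applies to $R(\pi/t)\asymp\sigma^2t^2$ factors, and so $|\psi(\theta)|\le e^{-c'\sigma^2\theta^2}$ for some $c'>0$. As $\sigma t\to\infty$, dominated convergence shows that $\Psi_n$, cut off to the range $|u|\le\sigma t$, tends to $e^{-u^2/2}$ in $L^1(\R)$.

Now suppose that $t\le|\theta|\le\pi$. We single out three factors. The trivial representation contributes $O(t/|\theta|)$, by \eqref{E:factor}. The standard representation and its dual both have dimension $r+1$, so each contributes the same factor, which we call $\psi_*$. Among the other factors, at least $R(\pi/|\theta|)-3$ have modulus at most $(1+c)^{-1/2}$, again by \eqref{E:factor}. Since $R(\pi/|\theta|)\gg|\theta|^{-\beta}$, we get
\[
|\psi(\theta)|\ll\frac t{|\theta|}\,(1+c)^{-R(\pi/|\theta|)/2}\,|\psi_*(\theta)|^2\ll t\,|\psi_*(\theta)|^2.
\]
By Parseval's identity,
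\[
\frac1{2\pi}\int_{-\pi}^\pi|\psi_*(\theta)|^2\,d\theta=\frac{1-q^{r+1}}{1+q^{r+1}}\ll t.
\]
Hence $\int_{|u|\ge\sigma t}|\Psi_n(u)|\,du\ll\sigma t^2\asymp t^{1-\beta/2}\to0$.
\end{proof}

\subsection{Equivalence of ensembles}
The proofs of the limit laws use Proposition \ref{P:LLT} only through the following consequence.

\begin{cor}\label{C:summand}
There is a positive sequence $\ve_n\to0$ such that, for every representation $\tau$ of any dimension $d\geq0$, we have $Q(\tau\subset\rho)=q^d$ and
\[
\left(1-\ve_n-\frac d\sigma\right)q^d\le P_n(\tau\subset\rho)\le(1+\ve_n)\,q^d.
\]
\end{cor}
\begin{proof}
The event $\tau\subset\rho$ says that $X_\bk(\rho)\ge X_\bk(\tau)$ for all $\bk$, so its $Q$-probability is $q^d$. Removing the summand $\tau$ proves \eqref{E:summand}, where $p_r$ is zero at negative integers. By \eqref{E:Q} and Proposition \ref{P:LLT},
\[
P_n(\tau\subset\rho)=q^d\,\frac{Q(\dim=n-d)}{Q(\dim=n)}=q^d\left(e^{-\frac{d^2}{2\sigma^2}}+o(1)\right)
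\]
uniformly in $d$. It remains to note that $1-x\le e^{-x^2/2}\le1$ for $x\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Equiv}]
Let $A_\bk$ be the event $X_\bk\ge m_\bk$, and put $d_\bk:=m_\bk a(\bk)$. We have to compare the probabilities, under $P_n$ and under $Q$, that none of the $A_\bk$ with $\bk\in I$ occurs. For finite $J\subset I$, the event $\bigcap_{\bk\in J}A_\bk$ has the form $\tau\subset\rho$ with $\dim(\tau)=d_J:=\sum_{\bk\in J}d_\bk$.

Put $B:=t^{-1-\beta/4}$, so that $B=o(\sigma)$. By Lemma \ref{L:cumulants},
\[
\sum_{\bk\in I,\ d_\bk>B}q^{d_\bk}\le q^{B/2}\sum_\bk q^{a(\bk)/2}\ll t^{-\beta}\exp\left(-\tfrac12t^{-\beta/4}\right)=o(1).
\]
By Corollary \ref{C:summand} and the union bound, omitting these $\bk$ changes both probabilities by $o(1)$. We may thus assume that $d_\bk\le B$ for all $\bk\in I$, and then $I$ is finite. Let $\mu(I):=\sum_{\bk\in I}q^{d_\bk}$. By inclusion--exclusion and Corollary \ref{C:summand}, the two probabilities differ by at most
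\[
\sum_{J\subset I}q^{d_J}\left(\ve_n+\frac{|J|B}\sigma\right)\le\sum_{j\ge0}\frac{\mu(I)^j}{j!}\left(\ve_n+\frac{jB}\sigma\right)=e^{\mu(I)}\left(\ve_n+\frac{\mu(I)B}\sigma\right).
\]
Fix $K>0$. This bound is $o(1)$ uniformly for $\mu(I)\le K+1$. If $\mu(I)>K+1$, then we pass to a subset $I'$ with $K\le\mu(I')\le K+1$, which can only increase both probabilities. For $I'$, the $Q$-probability is at most $e^{-K}$, and so the $P_n$-probability is at most $e^{-K}+o(1)$. In all cases the difference is at most $e^{-K}+o(1)$, and $K$ is arbitrary.
\end{proof}

\section{Small multiplicities}\label{S:Mult}

We treat the first two rows of Table \ref{Table:main} together.

\begin{thm}\label{T:Mult}
Let $I_n\subset\N^r$ be nonempty sets with $\delta_n:=\sup_{\bk\in I_n}a(s_n\bk)\to0$. Then, uniformly in $x_\bk\in[0,\infty)$,
\[
P_n\left(a(s_n\bk)X_\bk\le x_\bk\text{ for all }\bk\in I_n\right)=\prod_{\bk\in I_n}\left(1-e^{-x_\bk}\right)+o(1).
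\]
\end{thm}
\begin{proof}
For large $n$ the set $I_n$ is finite. Apply Theorem \ref{T:Equiv} with $m_\bk:=\lfloor x_\bk/(ta(\bk))\rfloor+1$. Since $x_\bk<tm_\bk a(\bk)\le x_\bk+\delta_n$, the product appearing there lies between $G(0)$ and $G(\delta_n)$, where $G(u):=\prod_{\bk\in I_n}(1-e^{-x_\bk-u})$. For $u\ge0$,
\[
G'(u)=\sum_{\bk\in I_n}e^{-x_\bk-u}\prod_{\bl\in I_n\setminus\{\bk\}}\left(1-e^{-x_\bl-u}\right)
\]
is the probability of exactly one success in a family of independent trials. Hence $0\le G'(u)\le1$, and $G(\delta_n)-G(0)\le\delta_n$.
\end{proof}

\begin{rem}
The case $I_n=\{\bk_n\}$ is \cite[Theorem 5.1 (1)]{BBN}. Part (2) of that theorem concerns increasing boxes $I_n$ and fixed $x_\bk$, in which case the product is monotone in $n$ and so converges. It is proved there under the stronger hypothesis $\delta_n=o(s_n^{r(r+1)/(r+3)})$.
\end{rem}

\section{Maximum dimension and height}\label{S:Max}

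Taking all $m_\bk=1$ in Theorem \ref{T:Equiv}, we see that for any sets $I_n\subset\N^r$ and any $x\in\R$,
\begin{equation}\label{E:void}
\inf_{\bk\in I_n}ta(\bk)\to\infty\ \text{ and }\ \sum_{\bk\in I_n}q^{a(\bk)}\to e^{-x}\quad\Longrightarrow\quad P_n\left(X_\bk=0\text{ for all }\bk\in I_n\right)\to e^{-e^{-x}}.
\end{equation}

\subsection{Maximum dimension}
The following tail estimate serves for both $D$ and $H$.

\begin{lem}\label{L:tail}
If $y=y_n>0$ and $y\asymp\log(1/t)$, then
\[
\Sigma(y):=\sum_{ta(\bk)>y}q^{a(\bk)}\sim\beta C_r\,t^{-\beta}y^{\beta-1}e^{-y}.
\]
\end{lem}
\begin{proof}
For fixed $b$ we have $\int_y^\infty u^be^{-u}\,du\sim y^be^{-y}$. Proposition \ref{P:count} and an integration by parts give
\[
\Sigma(y)=\int_y^\infty\big(R(u/t)-R(y/t)\big)e^{-u}\,du=\beta C_r\,t^{-\beta}\int_y^\infty u^{\beta-1}e^{-u}\,du+O\left(t^{-\gamma}y^\gamma e^{-y}\right).
\]
The error term is negligible because $\gamma<\beta$ and $y\asymp\log(1/t)$.
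\end{proof}

\begin{thm}\label{T:D}
Let $\omega_n:=\log(s_n^{-r})$. For every $x\in\R$,
\[
\lim_{n\to\infty}P_n\left(s_n^{\frac{r(r+1)}2}D-\omega_n+\frac{r-1}{r+1}\log(\omega_n)-\log\left(\frac{2C_r}{r+1}\right)\le x\right)=e^{-e^{-x}}.
\]
\end{thm}
\begin{proof}
The event says that $X_\bk=0$ whenever $ta(\bk)>y:=\omega_n-(1-\beta)\log(\omega_n)+\log(\beta C_r)+x$. Since $e^{\omega_n}=t^{-\beta}$ and $y\sim\omega_n$, Lemma \ref{L:tail} gives $\Sigma(y)\to e^{-x}$. Now apply \eqref{E:void}.
\end{proof}

\subsection{Height}
Let $\Lambda$ be the union of the two rays $\{(m,1,\dots,1):m\in\N\}$ and $\{(1,\dots,1,m):m\in\N\}$. As observed in \cite{BBN}, these rays determine the law of $H$. It is convenient to rescale the height by putting
\[
T(\bk):=\frac2rL(\bk-\one)=\sum_{j=1}^r\frac{j(r+1-j)}r(k_j-1).
\]

\begin{lem}\label{L:offrays}
Let $0<\lambda<2$. Then $r!\,a(\bk)\ge\lambda T(\bk)^r$ for all but finitely many $\bk\in\N^r\setminus\Lambda$.
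\end{lem}
\begin{proof}
Suppose that $\bk\notin\Lambda$ violates the inequality, and let $k_j$ be its largest coordinate. Then $T(\bk)\ll k_j$, and Lemma \ref{L:delete} gives
\begin{equation}\label{E:offrays}
a_{r-1}(\bk_{\widehat j})\le\frac{r!\,a(\bk)}{k_j^r}<\lambda\left(\frac{T(\bk)}{k_j}\right)^r\ll1.
\end{equation}
So the coordinates other than $k_j$ are bounded, and it remains to bound $k_j$. This variable occurs in $j(r+1-j)$ factors of \eqref{E:a}. If $1<j<r$, then this number exceeds $r$, so $a(\bk)\gg k_j^{r+1}$ and \eqref{E:offrays} bounds $k_j$. If $j\in\{1,r\}$, then $T(\bk)=k_j+O(1)$. Moreover $\bk_{\widehat j}\ne\one$, so $a_{r-1}(\bk_{\widehat j})$ is the dimension of a nontrivial irreducible representation of $\mathfrak{sl}_r(\IC)$ and is at least $2$. Then \eqref{E:offrays} gives $2<\lambda+O(1/k_j)$, which again bounds $k_j$.
\end{proof}

\begin{thm}\label{T:H}
Let $\alpha_n:=r!\log\big(2(r-1)!\,s_n^{-\frac{r+1}2}\big)$. For every $x\in\R$,
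\[
\lim_{n\to\infty}P_n\left(\frac2{r!}s_n^{\frac{r+1}2}\alpha_n^{\frac{r-1}r}H-\frac{\alpha_n}{(r-1)!}+\frac{r-1}r\log(\alpha_n)\le x\right)=e^{-e^{-x}}.
\]
\end{thm}
\begin{proof}
Since $s_n^{(r+1)/2}=t^{1/r}$, the event says that $X_\bk=0$ on $I_n:=\{\bk:T(\bk)>T_n\}$, where
\[
T_n:=\left(\frac{\alpha_n}t\right)^{1/r}\left(1+\frac{(r-1)!}{\alpha_n}\left(x-\frac{r-1}r\log(\alpha_n)\right)\right)\to\infty.
\]
Raising this to the $r$-th power gives
\begin{equation}\label{E:z}
z:=\frac{tT_n^r}{r!}=\frac{\alpha_n}{r!}+x-\frac{r-1}r\log(\alpha_n)+o(1),\qquad\text{and so}\quad z\sim\frac1r\log(1/t).
\end{equation}

As $r\beta=\frac{2r}{r+1}<2$, we can fix $\lambda$ with $r\beta<\lambda<2$. For large $n$, Lemma \ref{L:offrays} shows that $ta(\bk)>\lambda z$ on $I_n\setminus\Lambda$. Hence, by Lemma \ref{L:tail},
\[
\sum_{\bk\in I_n\setminus\Lambda}q^{a(\bk)}\le\Sigma(\lambda z)=t^{\lambda/r-\beta+o(1)}\to0.
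\]

On either ray of $\Lambda$, the point with $T(\bk)=m$ has $a(\bk)=\binom{m+r}r$, which lies between $m^r/r!$ and $(m+r)^r/r!$. Thus $ta(\bk)>z$ on $I_n\cap\Lambda$. By monotonicity, the sum of $q^{a(\bk)}$ over the part of one ray in $I_n$ differs by $O(e^{-z})=o(1)$ from
\[
\int_{T_n}^\infty e^{-tu^r/r!}\,du=\frac{T_n}{rz^{1/r}}\int_z^\infty v^{\frac1r-1}e^{-v}\,dv\sim\frac{T_ne^{-z}}{rz}\sim(r-1)!\,t^{-\frac1r}\alpha_n^{-\frac{r-1}r}e^{-z}.
\]
By \eqref{E:z} and the definition of $\alpha_n$, this tends to $\frac12e^{-x}$. Adding the two rays, we obtain the hypotheses of \eqref{E:void}.
\end{proof}

\section{Limit shape and number of constituents}\label{S:Shape}

Both remaining statistics are sums of multiplicities. We write $X_\bk$ as the sum over $m\geq1$ of the indicators of the events $X_\bk\ge m$, and apply Corollary \ref{C:summand} term by term.

\subsection{Limit shape}

\begin{thm}\label{T:Shape}
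For all $\ve,\eta>0$,
\[
\lim_{n\to\infty}P_n\left(\sup_{\by\in[\eta,\infty)^r}\left|s_n^r\varphi\left(s_n^{-1}\by\right)-f_r(\by)\right|\le\ve\right)=1.
\]
\end{thm}
\begin{proof}
On $[\eta,\infty)^r$ the integrand defining $f_r$ is $O_\eta(e^{-a(\bz)})$, and $e^{-a(\bz)}$ has integral $C_r\Gamma(1+\beta)<\infty$ over $\R_{>0}^r$. So for every $\eta>0$, the function $f_r$ is continuous on the compact set $[\eta,\infty]^r$, if we give it the value $0$ at points with an infinite coordinate.

Fix $\by\in\R_{>0}^r$, and put $I:=\{\bk:s_n\bk\ge\by\}$ and $Z:=s_n^r\varphi(s_n^{-1}\by)=s_n^r\sum_{\bk\in I}X_\bk$. By monotonicity, the Riemann sum $\E_Q(Z)=s_n^r\sum_{\bk\in I}(e^{a(s_n\bk)}-1)^{-1}$ lies between $f_r(\by+s_n\one)$ and $f_r(\by-s_n\one)$, so it tends to $f_r(\by)$. Since $ta(\bk)\ge a(\by)>0$ on $I$, Lemma \ref{L:cumulants} gives
\begin{equation}\label{E:shape}
s_n^r\sum_{\bk\in I}\big(1+ta(\bk)\big)\frac{q^{a(\bk)}}{(1-q^{a(\bk)})^2}\ll_\by s_n^r\sum_\bk q^{a(\bk)/2}\ll1.
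\end{equation}
The fraction here equals $\Var_Q(X_\bk)$, and it also equals $\sum_{m\ge1}mq^{ma(\bk)}$. In particular $\Var_Q(Z)\ll_\by s_n^r$, so that $\E_Q(Z^2)\to f_r(\by)^2$. The intersection of two events of the form $\tau\subset\rho$ has the same form. Therefore Corollary \ref{C:summand}, \eqref{E:shape}, and $\sigma t\to\infty$ give
\begin{align*}
\E_n\left(Z^2\right)&\le(1+\ve_n)\E_Q\left(Z^2\right)=f_r(\by)^2+o(1),\\
\E_n(Z)&\ge(1-\ve_n)\E_Q(Z)-\frac{s_n^r}{\sigma t}\sum_{\bk\in I}ta(\bk)\sum_{m\ge1}mq^{ma(\bk)}=f_r(\by)+o(1).
\end{align*}
Hence $\E_n((Z-f_r(\by))^2)\to0$, and we have convergence in probability at each fixed $\by$.

Uniformity follows from P\'olya's classical argument for monotone functions. Cut $[\eta,\infty]^r$ into finitely many boxes, on each of which $f_r$ varies by at most $\frac\ve2$. Both $f_r(\by)$ and $s_n^r\varphi(s_n^{-1}\by)$ are nonincreasing in each coordinate, and both vanish if a coordinate is infinite. So if they differ by at most $\frac\ve2$ at all finite corners of the boxes, then they differ by at most $\ve$ everywhere.
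\end{proof}

\subsection{Number of constituents}
Since $r\ge2$, we have $\beta<1$, and Proposition \ref{P:count} gives $\sum_\bk a(\bk)^{-1}=\int_1^\infty R(x)x^{-2}\,dx<\infty$. If the $Y_\bk$ are independent exponential variables of mean $1$, then
\[
Y:=\sum_{\bk\in\N^r}\frac{Y_\bk}{a(\bk)}\qquad\text{satisfies}\qquad\E\left(e^{uY}\right)=\prod_{\bk\in\N^r}\left(1-\frac u{a(\bk)}\right)^{-1}<\infty\qquad(-1<u<1).
\]
This moment generating function determines the law of $Y$, because it is finite near $0$. Laws of this type appear in the work of Goh and Hitczenko \cite{GH} on partitions into values of a polynomial.

\begin{thm}\label{T:N}
Under $P_n$, the variable $s_n^{\frac{r(r+1)}2}N$ converges in distribution to $Y$.
\end{thm}
\begin{proof}
For a fixed finite set $F\subset\N^r$, Theorem \ref{T:Mult} shows that $t\sum_{\bk\in F}X_\bk$ converges in distribution to $\sum_{\bk\in F}Y_\bk/a(\bk)$. For every $\bk$, Corollary \ref{C:summand} gives
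\[
\E_n(tX_\bk)\le\frac{(1+\ve_n)t}{e^{ta(\bk)}-1}\le\frac{1+\ve_n}{a(\bk)}.
\]
So for every bounded function $g$ with Lipschitz constant at most $1$,
\[
\limsup_{n\to\infty}\big|\E_n(g(tN))-\E(g(Y))\big|\le2\sum_{\bk\notin F}\frac1{a(\bk)}.
\]
The right-hand side tends to $0$ as $F$ increases to $\N^r$.
\end{proof}

This completes the proof of all the laws in Table \ref{Table:main}.

\section{Concluding remarks}\label{S:Conclusion}

\begin{enumerate}[leftmargin=*]
\item Sections \ref{S:Boltzmann} and \ref{S:Mult} need only that some irreducible representation has dimension $1$ and that $R(x)\asymp x^\beta$ with $0<\beta<2$. Indeed, by the Cauchy--Schwarz inequality, any two nontrivial irreducible representations can replace the standard one and its dual in Proposition \ref{P:LLT}. For a complex simple Lie algebra with Coxeter number $h$, the number of irreducible representations of dimension at most $x$ is asymptotic to a positive multiple of $x^{2/h}$ \cite[Corollary 7.1]{Matuzas}. Given this, Theorems \ref{T:Equiv} and \ref{T:Mult}, written in terms of $t$, hold for every complex simple Lie algebra, and so does Theorem \ref{T:N} if $h>2$. Extensions to other families were proposed in \cite[Section 8]{BBN}.

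\item These two hypotheses do not imply closeness in total variation. For partitions of $n$ into the parts $1,2,4,6,8,\dots$, they hold with $\beta=1$. Yet the multiplicity of $1$ has the parity of $n$ under the uniform measure, while under the Boltzmann measure both parities are asymptotically equally likely. This explains why the approach of \cite{BBN} needs arithmetic information that the limit laws themselves do not.
\end{enumerate}

\appendix
\section{Equivalence of ensembles in total variation}\label{A:TV}

For completeness we also prove the total variation statement of \cite[Proposition 4.4]{BBN}. (The other assertion of that proposition is the case $m=0$ of Proposition \ref{P:LLT}.) The use of finite differences, and of the variance to count the omitted points, is taken from \cite{BBN}, and the last step follows \cite{Fristedt}. The simplification is to take all $\nu$ differences at once, which removes both the induction on $r$ and its base case.

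\begin{prop}
Let $I_n\subset\N^r$ and $S:=\sum_{\bk\in I_n}a(\bk)X_\bk$, and suppose that $\Var_Q(S)=o(\sigma^2)$. Then the total variation distance between the laws of $(X_\bk)_{\bk\in I_n}$ under $P_n$ and under $Q$ tends to $0$.
\end{prop}
\begin{proof}
Let $\bm v_1,\dots,\bm v_\nu$ be a list in which the $j$-th unit vector occurs $r+1-j$ times. The lexicographically leading term of $a(\by)$ is $y_1^ry_2^{r-1}\cdots y_r/c_r$, and $a$ has degree $\nu$. Hence $\partial_{\bm v_1}\cdots\partial_{\bm v_\nu}a=1$, and for all $h_1,\dots,h_\nu\in\N$,
\begin{equation}\label{E:cube}
\sum_{J\subset\{1,\dots,\nu\}}(-1)^{\nu-|J|}\,a\Big(\bk+\sum_{i\in J}h_i\bm v_i\Big)=h_1\cdots h_\nu=:h.
\end{equation}

Let $0<|\theta|\le\pi$, $\xi:=\min(1,|\theta|/t)$, and $K:=\lfloor 1/s_n\rfloor$. Choose $h_i\in\{1,\dots,K\}$ to maximize $h$ subject to $h|\theta|\le\pi$. Increasing one $h_i$ by $1$ at most doubles $h$, so either $h|\theta|>\frac\pi2$ or $h=K^\nu\asymp1/t$. In both cases $|\sin(h\theta/2)|\gg\xi$. Since $|\sin|$ is even and subadditive, for each $\bk\in\{1,\dots,K\}^r$ one of the $2^\nu$ arguments $\bl$ of $a$ in \eqref{E:cube} satisfies $|\sin(a(\bl)\theta/2)|\gg\xi$. A given $\bl$ arises from at most $2^\nu$ vectors $\bk$, so we obtain $\gg K^r\asymp t^{-\beta}$ such points.

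These points lie in $[1,(r+1)K]^r$, where $ta(\bl)\ll1$ and hence $\Var_Q(a(\bl)X_\bl)\gg t^{-2}$. By hypothesis, only $o(\sigma^2t^2)=o(t^{-\beta})$ points of this box belong to $I_n$. Thus \eqref{E:modulus} gives, for some $c>0$ and all large $n$,
\[
\prod_{\bk\notin I_n}|\psi_\bk(\theta)|\le\exp\left(-c\,t^{-\beta}\min\left(1,\theta^2t^{-2}\right)\right)\qquad(|\theta|\le\pi).
\]
The variable $\dim-S$ has mean $n-\E_Q(S)$, variance asymptotic to $\sigma^2$, and third cumulant at most $\kappa_3$. So the proof of Proposition \ref{P:LLT} applies to it, with the last bound used in both ranges of $\theta$. It gives, uniformly in $m\in\Z$,
\[
W(m):=\frac{Q(\dim-S=n-m)}{Q(\dim=n)}=\exp\left(-\frac{(m-\E_Q(S))^2}{2\sigma^2}\right)+o(1).
\]
Since $P_n=Q(\,\cdot\mid\dim=n)$, the law of $(X_\bk)_{\bk\in I_n}$ under $P_n$ has density $W(S)$ with respect to its law under $Q$. By Chebyshev's inequality, $W(S)\to1$ in $Q$-probability. The total variation distance equals $\E_Q(\max(1-W(S),0))$, and so it tends to $0$.
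\end{proof}

\end{document}
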